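\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sg}{\mathcal S}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Sharp free boundary regularity for almost-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider almost-minimizers, with a general gauge $\omega$, of
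\[
J(u)=\int |\nabla u|^2+q_+^2\1_{\{u>0\}}+q_-^2\1_{\{u<0\}},
\]
where the weights are bounded and $q_+\ge c_0>0$. We prove that $\p\{u>0\}$ is locally uniformly rectifiable for all measurable weights when $\sqrt\omega$ is Dini, and for H\"older weights when $\omega$ is Dini. When $\omega(r)=\kappa r^\alpha$, $0<\alpha<1$, and $q_\pm\in C^{0,\alpha/2}$, we prove that it is a $C^{1,\alpha/2}$ hypersurface outside a closed set of codimension at least $k^*$, the critical dimension of the one-phase problem. This holds for two phases, in every dimension, and includes the branch points. Examples show that both Dini conditions, the exponent $\alpha/2$, and the range of $\alpha$ are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Toro \cite{DT} introduced almost-minimizers for the functionals of Alt and Caffarelli \cite{AC} and Alt, Caffarelli and Friedman \cite{ACF}, allowing a relative error $\kappa r^\alpha$ at scale $r$, and showed that they are Lipschitz. David, Engelstein and Toro \cite{DET} then proved that for continuous weights the free boundary is uniformly rectifiable. For one phase and H\"older weights, they also proved that it is $C^{1,\beta}$, for some small $\beta$, away from a small singular set. This leaves three questions. Is the free boundary regular where two phases meet? What is the right exponent? And, as was asked in \cite{DT}, can $\kappa r^\alpha$ be replaced with a gauge that only satisfies a Dini condition of some order? We give sharp answers to all three.

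\medskip
Let $\Omega\subset\R^n$, $n\ge2$, be open, and let $q_\pm$ be measurable functions such that
\begin{equation}\label{q}
0<c_0\le q_+\le M\quad\text{and}\quad 0\le q_-\le M .
\end{equation}
For a ball $B$ with $\overline B\subset\Omega$, set
\[
J_B(v)=\int_B|\nabla v|^2+q_+^2\1_{\{v>0\}}+q_-^2\1_{\{v<0\}}.
\]
A \emph{gauge} is a nondecreasing function $\omega\ge0$ with $\omega(0^+)=0$. A function $u\in H^1_{\rm loc}(\Omega)$ is an \emph{almost-minimizer for $J$} with gauge $\omega$ when
\begin{equation}\label{am}
J_B(u)\le(1+\omega(r))J_B(v)
\end{equation}
for every such ball $B=B(x,r)$ and every \emph{competitor} $v\in u+H^1_0(B)$. When $u\ge0$ and $q_-=0$, we call $u$ an almost-minimizer for the one-phase functional $J^+$. We write $u=u^+-u^-$, $U=\{u>0\}$, $\Gamma^\pm=\Omega\cap\p\{\pm u>0\}$, and
\[
\sigma(r)=\sup_{|x-y|\le r}\big(|q_+(x)-q_+(y)|+|q_-(x)-q_-(y)|\big),\qquad \eta(r)=\sqrt{\omega(r)}+\sigma(r).
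\]

Our first result is that $\Gamma^+$ is locally Ahlfors-regular and uniformly rectifiable as soon as
\begin{equation}\label{D1}
\int_0^1\sqrt{\omega(r)}\,\frac{dr}r<\infty
\end{equation}
(Theorem \ref{tUR1}), or
\begin{equation}\label{D2}
\int_0^1\big(\omega(r)+\sigma(r)^2\big)\frac{dr}r<\infty
\end{equation}
(Theorem \ref{tUR2}). Under \eqref{D1} we ask nothing of the weights beyond \eqref{q}.

Our second result concerns continuous weights. Let $k^*$ be the first dimension in which $J^+$, with constant weight, has a nonflat homogeneous minimizer. It is known that $5\le k^*\le7$ \cite{JS,DeJ}, and $k^*=7$ according to the recent preprint \cite{OAI}. We split $\Gamma^+$ into a relatively open regular part $\RR$ and a singular part of dimension at most $n-k^*$, which is empty when $n<k^*$. Every point of $\Gamma^+\cap\Gamma^-$ where $q_->0$ is regular (Theorem \ref{tsing}). The set $\RR$ is a $C^1$ hypersurface if $\int_0^1\eta(r)\,dr/r<\infty$. If $\omega(r)=\kappa r^\alpha$ and $q_\pm\in C^{0,\alpha/2}$, then
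\[
\RR\ \text{ is a $C^{1,\alpha/2}$ hypersurface,}
\]
for $0<\alpha<1$ in the case of $J$, and for $0<\alpha<2$ in the case of $J^+$ (Theorem \ref{treg}).

These statements are sharp (Theorem \ref{tex}). Among gauges for which $\omega(r)/r$ is nonincreasing, \eqref{D1} is \emph{necessary} for Ahlfors regularity to hold with all continuous weights. For constant weights, $\int_0^1\omega\,dr/r<\infty$ is necessary for Ahlfors regularity, and \eqref{D1} is necessary for $C^1$ regularity. The exponent $\alpha/2$ cannot be raised. For $J$ and $\alpha=1$ we get every exponent below $1/2$, and $C^{1,1/2}$ can fail.

\begin{remark}
De Silva and Savin \cite{DS} gave a second proof of the one-phase regularity theorem of \cite{DET}. For two phases, $C^{1,\beta}$ regularity with some $\beta>0$ is due to De Philippis, Spolaor and Velichkov \cite{DSV} for \emph{minimizers} with constant positive weights, and to Spolaor, Trey and Velichkov \cite{STV} for almost-minimizers \emph{in the plane}. The extension to almost-minimizers in all dimensions is mentioned in \cite{DSV} as the goal of work in progress by another group; we know of no earlier proof. The branch set of an almost-minimizer can be fractal \cite{DEST}. The exponent $1/2$ was obtained for exact solutions of related problems in \cite{CS,FV}. Our exponent $\alpha/2$ is the analogue of Tamanini's for almost minimal boundaries \cite{Ta}.

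We do not determine the best joint condition on $\omega$ and $\sigma$ between the two cases \eqref{D1} and \eqref{D2}.
\end{remark}

Our main tool is an excess that differs from $J$ only by boundary terms, so that the gauge enters the estimates with no loss. We prove its decay along the lines of De Giorgi's theorem for minimal surfaces. The limiting thin obstacle problem is the one found in \cite{DSV} by viscosity methods; that paper also reports on a variational approach to minimizers by Andersson, Shahgholian and Weiss. We do not use the regularity theorem of \cite{DSV}.

\medskip
Section \ref{sprel} contains the basic estimates. In Section \ref{sUR} we prove uniform rectifiability under \eqref{D1}, by following the flux of $\nabla u$ through the level sets of $u$. In Section \ref{sreg} we introduce the excess and deduce the regularity of $\RR$ from a decay estimate, whose proof is left for Section \ref{sdecay}. Section \ref{ssing} deals with the singular set and with \eqref{D2}, and Section \ref{sex} with the examples.

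\section{Growth, nondegeneracy and limits}\label{sprel}

From now on $u$ is an almost-minimizer for $J$ and \eqref{q} holds. All our balls have their closure in $\Omega$. Constants attached to a compact set $K\subset\Omega$ may depend on $n$, $c_0$, $M$, $\omega$, $\sigma$, $\dist(K,\p\Omega)$, and a bound for the energy of $u$ near $K$. In arguments by contradiction $u$ and $q_\pm$ may vary along the sequence, although we do not always show this in the notation. We write $B_r=B(0,r)$.

For $B=B(x,r)$ set $D(x,r)=\big(M^2+\fint_B|\nabla u|^2\big)^{1/2}$. We only use \eqref{am} through its consequence
\begin{equation}\label{add}
J_B(u)-J_B(v)\le\omega(r)D(x,r)^2|B|.
\end{equation}
If $h$ is the harmonic function in $B$ with the same trace as $u$, this gives
\begin{equation}\label{harm}
\fint_B|\nabla(u-h)|^2\le M^2+\omega(r)D(x,r)^2 .
\end{equation}
Since $|\nabla h|^2$ is subharmonic and $h$ has no more energy than $u$, it follows that
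\begin{equation}\label{step}
D(x,r/2)\le\big(1+C\sqrt{\omega(r)}\big)D(x,r)+CM .
\end{equation}
When $u>0$ on $B$, or $u<0$ on $B$, the terms $M^2$ and $CM$ can be dropped. We only consider radii for which $\omega(r)$ is less than a small dimensional constant. Iterating \eqref{step} and applying Morrey's lemma, we get that
\begin{equation}\label{hold}
D(x,s)\le C(r/s)^{1/4}D(x,r),\qquad |u(y)-u(z)|\le CD(x,r)\,r^{1/4}|y-z|^{3/4}
\end{equation}
for $s\le r$ and $y,z\in B(x,r/2)$.

\begin{lemma}\label{lnd}
For each $L$ there are $c,\omega_1>0$ such that if $x\in\overline U$, $D(x,r)\le L$ and $\omega(r)\le\omega_1$, then $\sup_{B(x,r)}u\ge cr$.
\end{lemma}

\begin{proof}
It is enough to treat $x\in U$, and we may increase $L$. We show that if $D(x,r)\le L$ and $u\le cr$ on $B(x,r)$, then the same holds with $r/4$ in place of $r$. By iteration this contradicts $u(x)>0$. Take $B(x,r)=B_1$.

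Let $h$ be as in \eqref{harm} and $\delta=M/L+\sqrt{\omega_1}$. Then $\|u-h\|_{H^1}\le C\delta L$, so by \eqref{hold} $h(0)\ge-\delta'L$, where $\delta'\to0$ with $\delta$. Since $h\le c$, Harnack's inequality gives $|\nabla h|\le C(c+\delta'L)$ on $B_{1/4}$. Hence $D(0,1/4)\le M+C(c+\delta'L+\delta L)\le L$ if $L$ is large and $\omega_1$ is small.

Next use the competitor $u-\zeta u^+$, where $\zeta$ is a cutoff function equal to $1$ on $B_{1/2}$. It gives $|U\cap B_{1/2}|\le C(c+\omega_1)$, where $C$ now depends on $L$. Choose $\rho\in(3/8,1/2)$ with $\int_{\p B_\rho}u^+\le Cc(c+\omega_1)$, and let $h_1$ be the harmonic extension of $u^+$ in $B_\rho$. Then $h_1\le c/8$ on $B_{1/3}$ if $c$ and $\omega_1$ are small. The competitor $\min(u,h_1)$ gives $\int_{B_\rho}|\nabla(u-h_1)^+|^2\le C\omega_1$. By \eqref{hold}, this forces $u\le c/4$ on $B_{1/4}$ when $\omega_1$ is small, depending on $c$.
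\end{proof}

\begin{lemma}\label{lcomp}
Let $u_k$ be almost-minimizers in $B_R$, with $u_k(0)=0$, bounded energies, gauges such that $\omega_k(R)\to0$, and weights that converge uniformly to constants $\lambda_\pm\ge0$. Then a subsequence converges, locally uniformly and in $H^1_{\rm loc}$, to a minimizer $u_\infty$ for the weights $\lambda_\pm$, and $\lambda_\pm\1_{\{\pm u_k>0\}}\to\lambda_\pm\1_{\{\pm u_\infty>0\}}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorem 9.1]{DT}. By \eqref{hold} we may assume that $u_k\to u_\infty$ locally uniformly, and that $|\nabla u_k|^2dx$ converges weakly to a measure $\nu$. Let $\nu(\p B_\rho)=0$, let $v=u_\infty$ outside $B_\rho$, and let $\zeta$ be a cutoff function that equals $1$ on $B_\rho$ and is supported in $B_{\rho'}$. Compare $u_k$ with $\zeta v+(1-\zeta)u_k$, and let $k\to\infty$ and then $\rho'\downarrow\rho$. This gives $\limsup J_{B_\rho}(u_k)\le J_{B_\rho}(v)$. Each of the three terms of $J$ is lower semicontinuous. So $u_\infty$ is a minimizer, and the choice $v=u_\infty$ shows that each term converges.
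\end{proof}

\begin{lemma}\label{lbig}
Fix a compact set $K$ and a small $R$. Let $x_k\in K$ and $r_k\le R$ satisfy $u(x_k)=0$ and $D(x_k,r_k)\to\infty$. Let $D_k=D(x_k,t_k)$ be the maximum of $D(x_k,\cdot)$ on $[r_k,R]$. Then $t_k\to0$, and a subsequence of $u(x_k+t_ky)/(t_kD_k)$ converges, locally uniformly and in $H^1_{\rm loc}$, to $e\cdot y$ for some unit vector $e$.
\end{lemma}

\begin{proof}
Since $D(x_k,R)$ is bounded, $t_k\to0$. The rescaled weights tend to $0$, so the limit $h$ given by Lemma \ref{lcomp} is harmonic on $\R^n$. Also $\fint_{B_\rho}|\nabla h|^2\le1$ for $\rho\ge1$, with equality for $\rho=1$. We conclude by Liouville's theorem.
\end{proof}

\section{Local uniform rectifiability for measurable weights}\label{sUR}

\begin{theorem}\label{tUR1}
Assume \eqref{D1}. Then $u$ is locally Lipschitz, and for each compact set $K\subset\Omega$ there are $C$ and $r_K>0$ with the following properties. For $x\in K\cap\Gamma^+$ and $r\le r_K$,
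\begin{equation}\label{AR}
C^{-1}r^{n-1}\le\HH^{n-1}(\Gamma^+\cap B(x,r))\le Cr^{n-1},
\end{equation}
and there is a $C$-Lipschitz graph $G$ such that
\begin{equation}\label{BP}
\HH^{n-1}(G\cap\Gamma^+\cap B(x,r))\ge C^{-1}r^{n-1}.
\end{equation}
\end{theorem}

For \eqref{AR} and \eqref{BP} it is enough to prove the upper bound in \eqref{AR} and the \emph{corkscrew condition}: $B(x,r)\cap U$ and $B(x,r)\sm U$ both contain a ball of radius $r/C$. The lower bound then follows by projecting along the line that joins the centers of these balls. And \eqref{BP} follows from the theorem of \cite{DJ} that an Ahlfors-regular boundary with two-sided corkscrews contains big pieces of Lipschitz graphs, in the local form given in \cite[Section 4]{DET}. So the theorem follows from the next three lemmas, in which we assume \eqref{D1}.

\begin{lemma}
The function $u$ is locally Lipschitz.
\end{lemma}

\begin{proof}
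As in \cite{DT}, we show that the functional of \cite{ACF} is almost monotone. Suppose that $u(0)=0$, and write $D(s)=D(0,s)$ and $f=u^\pm$. Let $\zeta$ be supported in $\overline B_s$, with $|\zeta|+s|\nabla\zeta|\le1$. For $|t|<1$ the competitor $u+t\zeta f$ has the same sign as $u$. Also $\int|\nabla(\zeta f)|^2\le CD(2s)^2s^n$ by \eqref{hold}. Optimizing \eqref{add} in $t$ gives
\begin{equation}\label{outer}
\Big|\int\nabla f\cdot\nabla(\zeta f)\Big|\le C\sqrt{\omega(s)}\,D(2s)^2s^n .
\end{equation}
Set
\[
I_\pm(s)=\int_{B_s}\frac{|\nabla f|^2}{|y|^{n-2}},\qquad S_\pm(s)=\int_{\p B_s}s^{2-n}f\,\p_rf+\frac{n-2}2s^{1-n}f^2 .
\]
Let $\chi\in C_c^\infty(r/2,r)$ with $|\chi|\le1/r$, and set $\psi(y)=|y|^{2-n}\int_{|y|}^\infty\chi$. Since $f(0)=0$, an integration by parts gives $\int\chi\,(I_\pm-S_\pm)\,ds=\int\nabla f\cdot\nabla(\psi f)$. Cut $\psi$ into pieces supported on dyadic annuli, apply \eqref{outer} to each piece, and sum with the help of \eqref{hold}. Taking the supremum over $\chi$, we get that
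\[
\fint_{r/2}^r|I_\pm-S_\pm|\,ds\le C\sqrt{\omega(r)}\,r^2D(2r)^2 .
\]
Also $I_\pm(r)\le Cr^2D(2r)^2$ by \eqref{hold}. The eigenvalue computation of \cite[Section 5]{ACF}, which uses no equation for $u$, gives for almost every $s$ numbers $\gamma_\pm\ge0$ such that $\gamma_++\gamma_-=2$ and $sI_\pm'\ge2\gamma_\pm S_\pm$. Hence $\Phi(s)=s^{-4}I_+(s)I_-(s)$ satisfies
\[
\Phi'\ge-4s^{-5}\big(|I_+-S_+|\,I_-+|I_--S_-|\,I_+\big),
\]
and for $t\le R/2$,
\begin{equation}\label{ACF}
\Phi(t)\le CD(R)^4+C(n)\max_{[t,R]}D^4\int_0^R\sqrt{\omega(s)}\,\frac{ds}s .
\end{equation}

In the situation of Lemma \ref{lbig}, the functional centered at $x_k$ satisfies $\Phi(t_k)\ge c(n)D_k^4$ for large $k$. This contradicts \eqref{ACF} if $R$ is small. Thus $D(x,r)$ is locally bounded when $u(x)=0$. If $u(y)\ne0$ and $d=\min(\dist(y,\{u=0\}),R/2)$, it follows that $D(y,d)\le C$. Then \eqref{step} without the term $CM$, together with \eqref{D1}, bounds $D(y,s)$ for all $s\le d$.
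\end{proof}

Now fix $x\in K\cap\Gamma^+$ and a small $r$, and rescale so that $B(x,r)=B_1$. The gauge becomes $\omega(r\,\cdot)$, and $u$ is $L$-Lipschitz on $B_3$ for some $L\ge1$. Lemma \ref{lnd} applies at all points of $\overline U\cap B_2$ and all scales below $1$.

\begin{lemma}\label{lflux}
For $0<t<1$, the set $\Gamma^+\cap B_{3/2}$ can be covered by $Ct^{1-n}$ balls of radius $t$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff function that equals $1$ on $B_{7/4}$ and is supported in $B_2$, and set $\phi=\zeta^2$. For small dyadic $t$, let $\{y_i\}$ be a maximal $\rho$-separated subset of $\{y\in\overline U\cap B_2\,;\,u(y)\le4t\}$, where $\rho=t/(4L)$. Set
\[
F(t)=\frac1t\int_{\{t<u<2t\}}\phi\,|\nabla u|^2,\qquad N(t)=t^{n-1}\sum_i\phi(y_i).
\]
We need to show that $N$ is bounded. There are at most $Ct^{-n}$ points $y_i$, and $\phi(y)\le2\phi(z)+Ct^2$ when $|y-z|\le Ct$.

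Let $T_t(s)=\min(1,(s/t-1)^+)$. By Lemma \ref{lnd} and the Lipschitz bound, $B(y_i,Ct)$ contains a ball of radius $t/L$ where $T_{8t}(u)=0$, and another one where $T_{8t}(u)=1$. By Poincar\'e's inequality, the integral of $|\nabla u|^2$ on $B(y_i,Ct)\cap\{8t<u<16t\}$ is at least $t^n/C$. Therefore
\begin{equation}\label{NF}
N(t)\le CF(8t)+C .
\end{equation}

The function $\Psi=\phi\,(T_t(u)-T_{2t}(u))$ is supported in $\{t\le u\le4t\}$, and
\[
F(t)-F(2t)=\int\nabla u\cdot\nabla\Psi-\int(T_t(u)-T_{2t}(u))\,\nabla u\cdot\nabla\phi .
\]
Since $|\nabla\phi|\le C(t^{-1/2}\phi+t^{1/2})$, the last integral is at most $Ct^{1/2}(N(t)+1)$ in absolute value. For the first one, write $\Psi=\sum\Psi_i$ using a partition of unity subordinate to the balls $B(y_i,2\rho)$. Then $|\nabla\Psi_i|\le Ct^{-1}(\phi(y_i)+t^2)$. If $\Psi_i\neq0$, then $u>0$ on $B(y_i,2\rho)$, so \eqref{harm} holds there without $M^2$, and
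\[
\Big|\int\nabla u\cdot\nabla\Psi_i\Big|=\Big|\int\nabla(u-h)\cdot\nabla\Psi_i\Big|\le C\sqrt{\omega(rt)}\;t^{n-1}(\phi(y_i)+t^2).
\]
We sum over $i$, use \eqref{NF}, and get that
\[
F(t)\le F(2t)+C\big(\sqrt{\omega(rt)}+\sqrt t\,\big)(F(8t)+1).
\]
By \eqref{D1} the coefficients are summable over dyadic $t$. So $F$ is bounded, and then so is $N$.
\end{proof}

\begin{lemma}\label{lcork}
The corkscrew condition holds.
\end{lemma}

\begin{proof}
Lemma \ref{lnd} gives $y\in B_{1/2}$ with $u(y)\ge c$, and hence a ball in $U$. If $u\le-\delta$ somewhere in $B_{1/2}$, we also have a ball in the complement. Otherwise let $h$ be the harmonic extension of $u$ in $B_\rho$, where $\rho=|y|\ge c/L$. If $\delta$ is small, then $h(0)\ge c'$, with $c'$ independent of $\delta$. Harnack's inequality for $h+\delta$ shows that $h>0$ on $B_{\rho-C\delta}$. Since $u(0)=0$, Poincar\'e's inequality and \eqref{add} give
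\[
c''\le\int_{B_\rho}|\nabla(u-h)|^2\le M^2|B_\rho\sm U|+C\delta+C\omega(r).
\]
So $|B_{1/2}\sm U|\ge C^{-1}$ if $\delta$ and $r$ are small. By Lemma \ref{lflux}, the $t$-neighborhood of $\Gamma^+$ in $B_1$ has measure at most $Ct$. Thus some point of $B_{1/2}\sm U$ lies at a definite distance from $\Gamma^+$.
\end{proof}

\section{The excess and free boundary regularity}\label{sreg}

In this section and the next one we assume that $\sigma(0^+)=0$. Fix $x\in\Gamma^+$ and set $\lambda_\pm=q_\pm(x)$. A \emph{pair of slopes} is a pair $P=(p_+,p_-)$ of vectors such that
\[
\mu:=|p_+|^2-\lambda_+^2=|p_-|^2-\lambda_-^2\ge0 .
\]
The two vectors need not be parallel. Set
\[
e_P(v)=|\nabla v-p_+|^2\1_{\{v>0\}}+|\nabla v-p_-|^2\1_{\{v<0\}}+\mu\1_{\{v=0\}}.
\]
Expanding the squares gives
\begin{equation}\label{null}
e_P(v)=|\nabla v|^2+\lambda_+^2\1_{\{v>0\}}+\lambda_-^2\1_{\{v<0\}}+\mu-2\operatorname{div}(v^+p_+-v^-p_-).
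\end{equation}
Thus, for constant weights, $\int_Be_P(v)-J_B(v)$ depends only on the trace of $v$.

\begin{defn}
The excess is $E(x,r)=\inf_PE(x,r,P)$, where
\[
E(x,r,P)=|p_+|^{-2}\fint_{B(x,r)}e_P(u).
\]
We set $\RR=\{x\in\Gamma^+\,;\,\liminf_{r\to0}E(x,r)=0\}$ and $\Sg=\Gamma^+\sm\RR$.
\end{defn}

\begin{theorem}\label{treg}
The set $\RR$ is open in $\Gamma^+$. Near each of its points, it is
\begin{enumerate}
\item a bi-Lipschitz image of a piece of hyperplane, if \eqref{D2} holds;
\item a $C^1$ hypersurface, if $\int_0^1\eta(r)\,dr/r<\infty$;
\item a $C^{1,\beta}$ hypersurface, if $\eta(r)\le Cr^\beta$ and $0<\beta<1/2$.
\end{enumerate}
For almost-minimizers of $J^+$, {\rm(3)} holds for $0<\beta<1$.
\end{theorem}

The main ingredient is the following estimate, which is proved in Section \ref{sdecay}.

\begin{proposition}\label{pdecay}
Let $0<\gamma<1$, or $0<\gamma<2$ in the case of $J^+$. There is $\e_0=\e_0(n,c_0,M,\gamma)>0$ such that if $x\in\Gamma^+$, $0<\e\le\e_0$, $E(x,r)\le\e^2$ and $\eta(r)\le\e_0\e$, then $E(x,\theta r)\le\theta^\gamma\e^2$ for some $\theta\in[\e_0,1/2]$.
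\end{proposition}

We first relate the excess to flatness. Let $Q(x,s)$ denote the cylinder $\{|y'-x'|<s,\ |y_n-x_n|<s\}$.

\begin{lemma}\label{lrig}
Let $f\ge0$ be an $H^1$ function, and set $g=|\nabla f-e_n|\1_{\{f>0\}}$.
\begin{enumerate}
\item On almost every vertical line, let $I=[s_0,s_1]$ be a segment in the domain and set $t=s_1-f(s_1)$. Then $\{f>0\}$ and $\{y_n>t\}$ differ in $I$ by a set of length at most $\int_Ig$, and $|f-(y_n-t)^+|\le2\int_Ig$ on $I$.
\item If $Q=Q(x,s)$ lies in the domain, there is $a\in\R$ such that
\[
\fint_Q|f(y)-(a+y_n-x_n)^+|\,dy\le Cs\fint_Qg .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $I$ we have $|f'-\1_{\{f>0\}}|\le g$. Let $t_0$ be the last zero of $f$, or $s_0$ if there is none. Integrating on $[s_0,t_0]$ shows that the length of $\{f>0\}\cap[s_0,t_0]$ is at most $\int_{s_0}^{t_0}g$. Integrating on $[t_0,s_1]$ shows that $|t_0-f(t_0)-t|\le\int_{t_0}^{s_1}g$. This gives the first claim of (1), and the second follows by integrating down from $s_1$.

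For (2), notice that $|\nabla'f|\le g$. By Poincar\'e's inequality on horizontal slices, we can choose $z'$ so that $\fint_Q|f(y)-f(z',y_n)|\,dy$ and $\int g(z',y_n)\,dy_n$ are both at most $Cs\fint_Qg$. Apply (1) on the line through $z'$.
\end{proof}

\begin{lemma}\label{lflat}
For each $\delta>0$, the following holds when $x\in\Gamma^+$ and $E(x,r,P)+\omega(r)$ is small enough. Set $\ell(y)=p_+\cdot(y-x)/|p_+|$. Then in $B(x,r/2)$ we have $\big|u^+/|p_+|-\ell^+\big|\le\delta r$. In addition, $u>0$ where $\ell\ge\delta r$ and $u\le0$ where $\ell\le-\delta r$.
\end{lemma}

\begin{proof}
Take a sequence for which $E+\omega\to0$. Rescale, rotate, and divide $u$ and the weights by $|p_+|$, so that $B(x,r)=B_1$ and $p_+=e_n$. By \eqref{hold}, a subsequence $u_k$ converges locally uniformly to some $v$, with $v(0)=0$. On the open set $\{v>0\}$ we have $\nabla v=e_n$. Hence $v^+=(y_n-t)^+$ for some $t\in[0,1]$. Since $\p_nu_k^+-\1_{\{u_k>0\}}\to0$ in $L^2$, the sets $\{u_k>0\}$ converge in measure to $\{y_n>t\}$.

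We claim that if $y_k\in\Gamma^+(u_k)$ tends to $y\in B_1$, then $y_n=t$. Certainly $v(y)=0$. If the original $|p_+|$ stay bounded, Lemma \ref{lnd} shows that $y\in\overline{\{v>0\}}$, and we are done. Otherwise the normalized $\mu$ and $|p_-|$ tend to $1$ along a subsequence. The argument above then applies to $v^-$ too, and $|\{u_k=0\}|\to0$. So $v$ is affine on each side of a hyperplane and vanishes only there, and again $y_n=t$. The choice $y_k=0$ gives $t=0$, and the lemma follows.
\end{proof}

Fix $\gamma$ as in Proposition \ref{pdecay}, and let $\e_1>0$ be small. We call $B(x,r)$ \emph{flat} when $x\in\Gamma^+$ and $E(x,r)^{1/2}+\eta(r)<\e_1$. For such a ball and $s\le r$, set
\[
\e(s)=(s/r)^{\gamma/2}E(x,r)^{1/2}+\sup_{0<t\le r}\min(1,s/t)^{\gamma/2}\,\eta(t).
\]
This function is nondecreasing, is less than $\e_1$, tends to $0$ with $s$, and satisfies $\e(\theta s)\ge\theta^{\gamma/2}\e(s)$ for $\theta\le1$.

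\begin{proposition}\label{pflat}
Let $B(x,r)$ be flat. Then
\begin{equation}\label{Eall}
E(y,s)\le C\e(s)^2\quad\text{for }y\in\Gamma^+\cap B(x,r/2)\text{ and }s\le r/2 .
\end{equation}
For $y\in\Gamma^+\cap B(x,r/4)$ and $s\le r/20$, there is a hyperplane $\Pi(y,s)$ such that in $B(y,s)$, every point of $\Gamma^+$ lies within $C\e(s)s$ of $\Pi(y,s)$, and conversely.
\end{proposition}

\begin{proof}
When we move the center from $x$ to $y$, keeping $\mu$ and the directions of $p_\pm$, the slopes change by at most $\sigma(r)$. So $E(y,r/2)\le A^2\e(r/2)^2$ for some constant $A\ge1/\e_0$. If $A\e_1\le\e_0$, Proposition \ref{pdecay} gives radii $s_j$, with $s_0=r/2$ and $\e_0\le s_{j+1}/s_j\le1/2$, such that $E(y,s_j)\le A^2\e(s_j)^2$. This implies \eqref{Eall}.

Apply \eqref{Eall} at the radius $10s$, and then Lemma \ref{lrig}. We get an affine function $A_{y,s}$ such that
\[
\fint_{B(y,5s)}|u^+-A_{y,s}^+|\le C\e(s)\,s\,|\nabla A_{y,s}| .
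\]
Let $\Pi(y,s)$ be its zero set. By Lemma \ref{lflat}, it passes within $s/10$ of every point of $\Gamma^+\cap B(y,2s)$.

Let $z$ be such a point and $s'\in\{s,s/2\}$. The positive parts of $A_{y,s}$ and $A_{z,s'}$ are close in $L^1(B(z,2s))$. The one with the larger slope, say $|p|$, exceeds $|p|s/2$ on a ball of radius $s/2$ in $B(z,2s)$. Comparing them on that ball, we get that $|A_{y,s}-A_{z,s'}|\le C\e(s)s|p|$ on $B(z,5s)$. So the two hyperplanes are $C\e(s)s$-close there. We sum this over the radii $2^{-j}s$, with center $z$, and find that $\dist(z,\Pi(z,s))\le C\e(s)s$. Hence $\dist(z,\Pi(y,s))\le C\e(s)s$ too.

Conversely, by Lemma \ref{lflat}, every segment of length $s$ that is orthogonal to $\Pi(y,s)$ and centered on $\Pi(y,s)\cap B(y,s)$ meets $\Gamma^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{treg}]
Each $x\in\RR$ is the center of a flat ball, and $\Gamma^+\cap B(x,r/2)\subset\RR$ by \eqref{Eall}. Bounding the supremum in the definition of $\e(s)$ by a dyadic sum, we get that
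\[
\int_0^r\e(s)^j\,\frac{ds}s\le C+C\int_0^{2r}\eta(t)^j\,\frac{dt}t\qquad\text{for }j=1,2.
\]
A Reifenberg-flat set with small constant, whose flatness numbers are uniformly square summable over dyadic scales, is locally a bi-Lipschitz image of a hyperplane, with a constant that depends only on the sum; see \cite{To} and \cite[Theorem 1.3]{DT2}. This proves (1). It also shows that under \eqref{D2},
\begin{equation}\label{flatarea}
\HH^{n-1}(\Gamma^+\cap B(x,r/10))\le Cr^{n-1}\quad\text{for every flat ball with }r\le1.
\end{equation}
The angle between $\Pi(y,s)$ and $\Pi(z,s')$ above is at most $C\e(s)$. In case (2), the planes $\Pi(y,s)$ therefore converge uniformly to tangent planes, whose direction has modulus of continuity $C\int_0^s\e(t)\,dt/t$. So $\Gamma^+$ is a $C^1$ graph near $x$, as in \cite[Proposition 9.1]{DKT}. For (3) take $\gamma=2\beta$, so that $\e(s)\le Cs^\beta$.
\end{proof}

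\section{Dimension of the singular set and the Dini condition}\label{ssing}

\begin{theorem}\label{tsing}
Assume that $\sigma(0^+)=0$. Then $\Sg$ is empty if $n<k^*$, and has Hausdorff dimension at most $n-k^*$ otherwise. It contains no point of $\Gamma^-$ at which $q_->0$.
\end{theorem}

\begin{theorem}\label{tUR2}
Assume \eqref{D2}. Then \eqref{AR} and \eqref{BP} hold on each compact subset of $\Omega$.
\end{theorem}

Notice that \eqref{D2} implies that $\sigma(0^+)=0$. We take $\gamma=1/2$ in the definition of flat balls. Since $u$ is not known to be Lipschitz here, we use the following alternative.

\begin{lemma}\label{lalt}
Let $x_k\in K\cap\Gamma^+$ and $r_k\to0$. Along a subsequence, either $E(x_k,r_k)\to0$, or $u_k=u(x_k+r_k\,\cdot)/r_k$ converges in $B_1$, as in Lemma \ref{lcomp}, to a minimizer $v$ with constant weights.

In the second case, limits of points of $\Gamma^+(u_k)$ lie in $\Gamma^+(v)$. Moreover, each $z\in\RR(v)$ has a neighborhood whose intersection with $\Gamma^+(u_k)$, for $k$ large, is empty or contained in $B(y,s/10)$ for some ball $B(y,s)\subset B_1$ that is flat for $u_k$.
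\end{lemma}

\begin{proof}
Suppose that $D(x_k,r_k)\to\infty$. In Lemma \ref{lbig}, the pair parallel to $e$ with $\mu=D_k^2$ shows that $E(x_k,t_k)\to0$. Then $E(x_k,r_k)\to0$ by \eqref{Eall}. Otherwise Lemmas \ref{lcomp} and \ref{lnd} apply. Given $z\in\RR(v)$, choose $s$ so that the excess of $v$ in $B(z,2s)$ is much smaller than $\e_1^2$. By \eqref{null} and Lemma \ref{lcomp}, $B(y,s)$ is flat for $u_k$ whenever $y\in\Gamma^+(u_k)\cap B(z,s/20)$ and $k$ is large.
\end{proof}

\begin{lemma}\label{lmin}
Theorem \ref{tsing} holds for minimizers $v$ with constant weights $\lambda_+>0$ and $\lambda_-\ge0$.
\end{lemma}

\begin{proof}
Let $w$ be a blow-up limit of $v$ at $x\in\Gamma^+(v)$. It is a minimizer, $w^+\neq0$, and it is homogeneous of degree one by Weiss's monotonicity formula \cite{W}.

Suppose that $w$ changes sign. We argue as in \cite[Section 2.2]{DSV}. For some $c>0$, the function $w^+-cw^-$ has mean zero on the unit sphere. Its Rayleigh quotient is $n-1$, so it is linear, and $w=a(e\cdot y)^+-b(e\cdot y)^-$. Domain variations give $a^2-\lambda_+^2=b^2-\lambda_-^2$, and shrinking the positive phase gives $a\ge\lambda_+$. So $x\in\RR(v)$. The same holds if $w=\lambda_+(e\cdot y)^+$.

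Thus at points of $\Sg(v)$, every blow-up limit is a nonflat homogeneous minimizer for $J^+$. This is impossible if $n<k^*$. It is also impossible if $x\in\Gamma^-(v)$ and $\lambda_->0$, by Lemma \ref{lnd} for $-v$.

Finally suppose that $\HH^d(\Sg(v))>0$ for some $d>0$. Singular points converge to singular points by Lemma \ref{lalt}. So a suitable blow-up limit $w$, at a point where $\Sg(v)$ has positive upper $\HH^d_\infty$-density, satisfies $\HH^d(\Sg(w))>0$. But the free boundary of a minimizer for $J^+$ is smooth outside a set of dimension at most $n-k^*$ \cite{W}. Hence $d\le n-k^*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tsing} and \ref{tUR2}]
Let $x\in\Sg$ and apply Lemma \ref{lalt} with $x_k=x$. We get a minimizer $v$ with $0\in\Sg(v)$, so $n\ge k^*$. If $x\in\Gamma^-$ and $q_-(x)>0$, then $0\in\Gamma^-(v)$ by Lemma \ref{lnd}, which contradicts Lemma \ref{lmin}.

Now fix $d>\max(0,n-k^*)$. We claim that there is $N$ such that for $x\in K\cap\Gamma^+$ and $r\le1/N$, the set $\Gamma^+\cap B(x,r)$ is covered by two finite families of balls:
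\begin{itemize}
\item at most $N$ balls $B(y,s/10)$, with $B(y,s)$ flat and $s\le10r$;
\item balls $B(y_i,\rho_i)$, with $y_i\in\Gamma^+\cap B(x,r)$, $\rho_i\le r/2$, and $\sum\rho_i^d\le r^d/2$.
\end{itemize}
Otherwise take a counterexample $(x_k,r_k)$ for each $N=k$, and apply Lemma \ref{lalt} at the radii $10r_k$. In the first case a single flat ball is enough. In the second case, cover $\Sg(v)\cap\overline B_{1/10}$ by finitely many open balls for which the sum of the $d$-th powers of the radii is very small. Cover the rest of $\Gamma^+(v)\cap\overline B_{1/10}$ by finitely many of the neighborhoods given by the lemma. For $k$ large these sets cover $\Gamma^+(u_k)\cap B_{1/10}$. After recentering and doubling the first balls, we have a contradiction.

We apply the claim again to each $B(y_i,\rho_i)$, and so on. The centers stay in $B(x,2r)$, so a slightly larger compact set is enough. The set $Z$ of points that are never covered by a ball of the first kind satisfies $\HH^d(Z)=0$, and contains $\Sg\cap B(x,r)$. This proves Theorem \ref{tsing}. Under \eqref{D2}, take $d=n-1$. Then \eqref{flatarea} gives
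\[
\HH^{n-1}(\Gamma^+\cap B(x,r))\le CN\sum_{j\ge0}2^{-j}r^{n-1}.
\]

It remains to check the corkscrew condition. If it failed with larger and larger constants along a sequence with $r_k\to0$, we could apply Lemma \ref{lalt}. In the first case Lemma \ref{lflat} provides the two balls. In the second case Lemma \ref{lcork} provides them for $v$. The balls with half the radius then work for $u_k$, by uniform convergence and Lemma \ref{lnd}.
\end{proof}

\section{Sharpness of the results}\label{sex}

\begin{theorem}\label{tex}
Let $n\ge2$. In {\rm(1)} and {\rm(2)}, $\omega>0$ is a gauge such that $\omega(r)/r$ is nonincreasing. The following examples exist in a neighborhood of the origin, with $0\in\Gamma^+$.
\begin{enumerate}
\item If \eqref{D1} fails, there is an almost-minimizer for $J^+$, with gauge $\omega$ and a continuous weight $q_+$, such that $\HH^{n-1}(\Gamma^+\cap B)=\infty$ for every ball $B$ centered on $\Gamma^+$.
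\item There is an almost-minimizer for $J$, with gauge $\omega$ and $q_\pm\equiv1$, such that $\Gamma^+=\RR$ and the following holds. If \eqref{D1} fails, $\Gamma^+$ is not $C^1$. If $\int_0^1\omega\,dr/r=\infty$, it has infinite measure in every ball centered on it.
\item For $0<\beta<1$, every $C^{1,\beta}$ graph through the origin is the free boundary of an almost-minimizer for $J^+$, with gauge $Cr^{2\beta}$ and $q_+\equiv1$.
\item There is an almost-minimizer for $J$, with gauge $Cr$ and $q_+=q_-\in C^{0,3/4}$, such that $\Gamma^+=\RR$ is not $C^{1,1/2}$.
\end{enumerate}
\end{theorem}

If we add dummy variables to an almost-minimizer, \eqref{am} is preserved, by Fubini's theorem. So we take $n=2$, except in (3). For $J^+$ we may restrict to competitors $v\ge0$. We set $V=\{v>0\}$ and $w=u-v$, and use the following identity, where $p$ is any $L^2$ vector field and the integrals are restricted to $B$:
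\begin{equation}\label{cal}
\begin{aligned}
J_B(u)-J_B(v)={}&\int_U|\nabla u-p|^2-\int_V|\nabla v-p|^2\\
&+\int(q_+^2-|p|^2)(\1_U-\1_V)+2\int p\cdot\nabla w .
\end{aligned}
\end{equation}

The first two examples use the classical construction of quasicircles from lacunary series. Write $z=x+iy$ and $z^*=x+i|y|$. Let $g$ be holomorphic and periodic on the upper half-plane, with $y|g'|\le1/100$. Define $f$ by $f'=e^g$ and $f(0)=0$. By \cite{Ah,BP}, $f$ is univalent, and the formula $f(z)=f(\bar z)+(z-\bar z)f'(\bar z)$ extends it to a quasiconformal map of the plane. Set $\Gamma=f(\R)$ and $d=\dist(\cdot,\Gamma)$, and view functions of $z$ also as functions of $f(z)$. For $|y|\le1$,
\[
Df(z)=e^{g(z^*)}\big(1+O(|yg'(z^*)|)\big),\qquad d\approx|y|\,|f'(z^*)|\ge C^{-1}|y|^{1.01}.
\]
We shall take $g=\sum a_ke^{iN_kz}$, with integers such that $N_{k+1}\ge2N_k$. If $\sum|a_k|^2=\infty$, the set where $g$ has a finite vertical limit has measure zero \cite[Chapter V, \S6]{Z}. Then no arc of $\Gamma$ has finite length, because otherwise $f'$ would have finite nonzero limits almost everywhere on an interval \cite[Chapter 6]{Po}.

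Set $\tau(y)=\omega(|y|^{3/2})^{1/2}$. Then $\tau(y)/y^{3/4}$ is nonincreasing for $y>0$, and $\int_0^1\tau^j\,dy/y$ diverges exactly when $\int_0^1\omega^{j/2}\,dr/r$ does. Call a small ball of radius $r$ \emph{near} if its center lies within $2r$ of $\Gamma$, and \emph{far} otherwise. Then
\begin{equation}\label{nearfar}
\tau^2\le\omega(r)\ \text{ on near balls},\qquad \tau^2r^2/d^2\le\omega(r)\ \text{ on far balls}.
\end{equation}
Below $c$ is a small constant, and $C$ does not depend on $c$.

\begin{proof}[Proof of {\rm(1)}]
We wrinkle the boundary at rare scales, and use the long range of scales in between to bring $|\nabla u|$ slowly back to $1$.

Set $\delta_k=c/\sqrt k$ and $N_1=1$. We shall have $N_{k+1}\ge16N_k$. Let $\delta(y)$ be the even continuous function that equals $\delta_k$ at $1/N_k$, is a multiple of a power of $y$ between these points, and is constant for $y\ge1$. Then $\delta(0)=0$ and $\delta(y)/y^{1/8}$ is nonincreasing for $y>0$. In particular $\delta\tau\ge c\,\tau(1)y^{7/8}$ on $(0,1]$.

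Given $N_k$, choose $s_k\le1/N_k$ so that $N_ky\le2^{-k}c\,\tau(1)y^{7/8}$ for $0<y\le s_k$. Since $\int_0\tau\,dy/y=\infty$, we can then choose $N_{k+1}$ and a smooth function $0\le\chi_k\le1$ such that $\chi_k=0$ for $y\ge s_k$, $\chi_k=1$ for $y\le1/N_{k+1}$, and $|y\chi_k'|+|y^2\chi_k''|\le\tau$. Set
\[
g(z)=\sum_k\delta_ke^{iN_kz},\qquad m(z)=\sum_k\delta_k\chi_k(|y|)\cos(N_kx).
\]
For $1/N_{k+1}\le y\le1/N_k$, the terms of index different from $k$ are controlled by geometric series, and we get that
\[
|yg'|+|m-\operatorname{Re}g|\le C\delta,\qquad |y\nabla m|+|y^2\nabla^2m|\le C\delta\tau .
\]
Define $u$ and $p$ by $u\circ f=y^+e^m$ and $p\circ f=e^m\,\p_yf/\det Df$. Then $|\nabla u-p|\le C\delta\tau$ and $|\Delta u|\le C\delta\tau/d$ on $U$. Also $|p|^2$, and $|\nabla u|^2$ on $U$, lie within $C_1\delta$ of $1$. Take the continuous weight given by
\[
q_+^2=1-(C_1+1)\,\delta(y)\operatorname{sign}y .
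\]

Let $B$ be a near ball. The third term of \eqref{cal} is at most $-\int_{U\triangle V}\delta$, and
\[
|\nabla w|^2\le C\big(|\nabla u-p|^2\1_U+|\nabla v-p|^2\1_V+\1_{U\triangle V}\big).
\]
Hence
\begin{equation}\label{pin}
J_B(u)-J_B(v)\le2\int_{U\cap B}|\nabla u-p|^2-C^{-1}\int\delta\,|\nabla w|^2+2\int p\cdot\nabla w .
\end{equation}
The function $\wt w(z)=w(f(z))-w(f(\bar z))$ vanishes for $y=0$. We change variables and integrate by parts, and get that
\[
\Big|\int p\cdot\nabla w\Big|=\Big|\int_{y>0}e^m\p_y\wt w\,dxdy\Big|\le C\int_{y>0}\delta\tau\,e^m\frac{|\wt w|}y\,dxdy .
\]
Hardy's inequality in $y$ holds with the weight $\delta$, because $\delta/y^{1/8}$ is nonincreasing. Since $f$ is quasiconformal and $e^{2m}\approx\det Df$, the right-hand side is at most
\[
C\Big(\int_{\{w\ne0\}}\delta\tau^2\Big)^{1/2}\Big(\int\delta\,|\nabla w|^2\Big)^{1/2}.
\]
Now \eqref{pin} and \eqref{nearfar} give
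\[
J_B(u)-J_B(v)\le Cc\,\omega(r)\,|B\cap(U\cup V)|\le Cc\,\omega(r)\big(J_B(u)+J_B(v)\big),
\]
which implies \eqref{am} if $c$ is small.

On a far ball in $U$, \eqref{pin} holds with $p=\nabla u$, and $\delta$ is comparable to a constant. We reach the same conclusion from the bound on $\Delta u$, Poincar\'e's inequality and \eqref{nearfar}. On the other far balls $u=0$. Finally $\sum\delta_k^2=\infty$, so every arc of $\Gamma^+=\Gamma$ has infinite length.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Take $g=ic\sum_{k\ge0}\tau(2^{-k})e^{i2^kz}$. Then $|yg'|+|y^2g''|\le Cc\,\tau(y)$ for $y\le1$. Define $W$ by $W\circ f=y\,|f'(z^*)|$. Away from $\Gamma$, and in complex notation,
\[
\nabla W=i\,e^{i\operatorname{Im}g(z^*)}+O(c\tau),\qquad|\nabla^2W|\le Cc\,\tau/d .
\]
Let $B$ be a near ball, and let $p$ be the value of $ie^{i\operatorname{Im}g}$ at a point whose distances to $B$ and to $\Gamma$ are about $r$. Integrating $g'$, we get that $|\nabla W-p|\le Cc\sqrt{\omega(r)}\,(1+|\log(r/d)|)$ on $B$. Since quasicircles are porous,
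\[
\fint_B|\nabla W-p|^2\le Cc^2\omega(r).
\]
On a far ball the same holds by \eqref{nearfar}, with $p$ the value of $\nabla W$ at the center.

Set $u=2W$. Then $P=(2p,2p)$ is a pair of slopes, $|\Gamma|=0$, and $J_B(u)\ge|B|$. By \eqref{null},
\[
J_B(u)-J_B(v)\le\int_Be_P(u)\le Cc^2\omega(r)J_B(u).
\]
This gives \eqref{am}, and also $\RR=\Gamma$. If \eqref{D1} fails, $\arg f'(iy)\to\infty$ as $y\to0$, so $\Gamma$ is not $C^1$ near $0$, by Lindel\"of's theorem \cite[Theorem 3.2]{Po}. If $\int_0^1\omega\,dr/r=\infty$, the coefficients of $g$ are not square summable.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Examples of this kind also appear in \cite{DEST}. Let $\nu$ be the unit normal to the graph $\Gamma$. Whitney's extension theorem gives $W\in C^{1,\beta}$ with $W=0$ and $\nabla W=\nu$ on $\Gamma$. Set $u=W^+$, and let $A$ be large. If $B$ lies within $Ar$ of a point $x\in\Gamma$, \eqref{cal} with $p=\nu(x)$ gives
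\[
J_B(u)-J_B(v)\le Cr^{2\beta}|B\cap U|\le Cr^{2\beta}J_B(u).
\]
Otherwise $u=0$ or $u\ge Ar/2$ on $B$. In the second case the best competitor is positive by \cite[Lemma 3.2]{AC}, hence harmonic, and the same bound follows.
\end{proof}

\begin{proof}[Proof of {\rm(4)}]
For small $z=y_1+iy_2$ with $y_2\ge0$, set $\xi(y)=\operatorname{Re}(z^{3/2})\log(1/|z|)$. Define $u$ by
\[
u\big(y_1,\pm(y_2+\xi(y))\big)=\pm y_2,
\]
and $u=0$ between the two phases. Then $\Gamma^+$ is the graph of $(y_1^+)^{3/2}\log(1/|y_1|)$, which is not $C^{1,1/2}$. On $U$ we have $\nabla u(x)=a(x_1,u(x))$, where $a=e_2-\nabla\xi/(1+\p_2\xi)$. Take $q_\pm=q(x_1)$, where $q^2=1+\p_1\xi(x_1,0)^2$. This weight lies in $C^{0,3/4}$, and the continuity of $a$ gives $\Gamma^+=\RR$.

Let $\chi$ be a $C^1$ function with small gradient on the part of the closed half-plane that we use. Define $p(x_1,t)$, for $t\ne0$, by
\[
2p_1=\p_t[\chi(x_1,|t|)],\qquad |p|^2=q^2-\p_1\chi(x_1,|t|),\qquad p_2>0,
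\]
and set $\Theta(x_1,t)=2\int_0^tp_2$. Expanding the square shows that the integrand of $J(v)$ equals
\begin{equation}\label{cal2}
|\nabla v-p(x_1,v)|^2\1_{\{v\ne0\}}-\p_1\chi(x_1,0)\1_{\{v=0\}}+\p_1[\chi(x_1,|v|)]+\p_2[\Theta(x_1,v)].
\end{equation}
So we want $\nabla\chi$ to be close to $Y=(q^2-|a|^2,\,2a_1)$. With $\chi_0=-2\operatorname{Im}z^{3/2}$, we have
\[
Y=\log(1/|z|)\,\nabla\chi_0+R,
\]
where $R\in C^{0,1/2}$, $R(0)=0$, and $R_1=0$ on the positive axis. Also $\p_1\chi_0(y_1,0)=-3(y_1^-)^{1/2}$.

Given a small ball $B$, the points $(x_1,|u(x)|)$, $x\in B$, lie in a disk $B(y^0,\rho)$ with $\rho\le Cr$. By enlarging this disk at most twice, we can arrange that $y^0=0$, or $y^0_2=0$ and $|y^0|\ge4\rho$, or $y_2^0\ge4\rho$. Take
\[
\chi(y)=\log\Big(\frac1{\max(\rho,|y^0|)}\Big)\chi_0(y)+\zeta\Big(\frac{y_2-y_2^0}\rho\Big)\,R(y^0)\cdot(y-y^0),
\]
where $\zeta$ is a cutoff function that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Then $|\nabla\chi-Y|\le C\sqrt r$ on the disk. For $|y_1-y_1^0|\le\rho$ we have $\p_1\chi(y_1,0)\le0$, with equality when $y_1\ge0$.

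By truncation we may assume that $|v|\le\max_B|u|$, and $\nabla\chi$ is small in the corresponding range. Almost all of $\{u=0\}$ lies in $\{x_1>0\}$. So \eqref{cal2} gives
\[
J_B(u)-J_B(v)\le Cr\,|B\cap\{u\ne0\}|\le Cr\,J_B(u).\qedhere
\]
\end{proof}

\section{Decay of the excess}\label{sdecay}

In this section we prove Proposition \ref{pdecay}. Of Section \ref{sreg} we only use \eqref{null} and Lemmas \ref{lrig} and \ref{lflat}. We approximate each phase by a Lipschitz function whose level sets are graphs, and pass to hodograph coordinates, where it is easy to interpolate between competitors. Let $\mathcal M$ denote the Hardy--Littlewood maximal operator, applied to functions extended by $0$.

\begin{lemma}\label{llip}
Let $\tau=\tau(n)>0$ be small. Let $f\in H^1(B_1)$ be continuous and nonnegative, let $|e|=1$, and set $g=|\nabla f-e|\1_{\{f>0\}}$. Let $G\subset B_{1/100}$ be a set on which $\mathcal Mg\le\tau$. For $x\in G\cap\{f>0\}$, set $\ell_x(y)=f(x)+e\cdot(y-x)$. Then
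\begin{equation}\label{ell}
\ell_x(y)\le f(y)+C\tau|x-y|\quad\text{for }y\in G.
\end{equation}
Consequently the function $V(y)=\sup_x\big(\ell_x(y)-|x-y|/4\big)$ satisfies $V^+=f$ on $G$, and $|\nabla V-e|\le1/4$ unless $V\equiv-\infty$.

If $V_1$ and $V_2$ come from two such triples $(f_i,e_i,G_i)$ with $f_1f_2=0$, then $V_1^+V_2^+=0$ on $B_{1/100}$.
\end{lemma}

\begin{proof}
Take $e=e_n$. For $x\in G$ and $s\le1/2$, Lemma \ref{lrig} gives $a_s=a_s(x)$ such that $f$ is within $C\tau s$ of $(a_s+y_n-x_n)^+$, on average on $Q(x,s)$. We compare two scales on the top part of $Q(x,s)$, and get that
\[
|a_s-a_{2s}|\le C\tau s\quad\text{whenever}\quad\max(a_s,a_{2s})\ge-s/2 .
\]
Since $a_s^+\to f(x)$ as $s\to0$, it follows that $|a_s^+-f(x)|\le C\tau s$. If $f(x)>0$, an induction that starts from small scales shows that $|a_s-f(x)|\le C\tau s$, and so
\begin{equation}\label{ell2}
\fint_{Q(x,s)}|f-\ell_x^+|\le C\tau s\quad\text{for }s\le1/2 .
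\end{equation}
For $y\in G$, take $s=4|x-y|$, so that $Q(y,s)\subset Q(x,2s)$ and $\ell_x(y)\ge-s/4$. The same comparison gives $|\ell_x(y)-a_s(y)|\le C\tau s$, and \eqref{ell} follows.

Suppose that $V_1(y)>0$ and $V_2(y)>0$. Then $\ell_{x_i}(y)>|x_i-y|/4$ for two points $x_1\neq x_2$. We may assume that $s:=|x_1-y|\ge|x_2-y|$. On the ball $B(y+se_2/16,s/32)$, both $\ell_{x_1}$ and $\ell_{x_2}$ exceed $s/32$. At each point of this ball, one of the $f_i$ vanishes. This contradicts \eqref{ell2} if $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pdecay}]
Suppose that the statement fails for $\e_0=1/k$, for every $k$. We get a sequence with $\e\to0$, $\eta(r)=o(\e)$ and $E(x,r,P)\le2\e^2$. We extract subsequences freely and often omit the index $k$. It is enough to find pairs $P'$ such that for all small $\theta$,
\begin{equation}\label{goal}
\limsup_{k\to\infty}\e^{-2}E(x,\theta r,P')\le C\theta ,
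\end{equation}
with $C\theta^2$ in the case of $J^+$. Here $C$ may depend on the sequence.

\medskip\noindent{\bf Step 1. Freezing the weights.}
If $\mu=O(\e^2|p_+|^2)$, we replace $P$ with the pair that has the same directions and $\mu=0$. This moves $p_\pm$ by at most $\sqrt\mu$. Next we normalize as in Lemma \ref{lflat}, so that $B(x,r)=B_1$ and $p_+=e_n$. Set $b=|p_-|$ and $b_\infty=\lim b$. Then
\[
\int_{B_1}e_P(u)\le C\e^2,\qquad\mu\le b^2\le C,\qquad\text{and either }\mu=0\text{ or }\mu/\e^2\to\infty .
\]
By Lemma \ref{lflat}, $u^+\to y_n^+$ uniformly on $B_{1/2}$. We claim that, uniformly over all competitors $v$ in $B_1$,
\begin{equation}\label{frozen}
\int_{B_1}e_P(u)\le\int_{B_1}e_P(v)+o(\e^2).
\end{equation}
We may assume that $\int e_P(v)\le C\e^2$. Apply the first part of Lemma \ref{lrig} on the chords of $B_1$ parallel to $p_\pm$. Since $u$ and $v$ have the same trace,
\[
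|\{u>0\}\triangle\{v>0\}|\le C\e,\qquad b\,|\{u<0\}\triangle\{v<0\}|\le C\e .
\]
Now $|q_+^2-\lambda_+^2|\le C\sigma$ and $|q_-^2-\lambda_-^2|\le C\sigma(b+\sigma)$, with $\sigma=\sigma(r)=o(\e)$. So \eqref{frozen} follows from \eqref{add} and \eqref{null}. By \eqref{null}, it stays true if we change $P$.

\medskip\noindent{\bf Step 2. Lipschitz approximation.}
Let $g_1=|\nabla u-e_n|\1_{\{u>0\}}$. We work in $B_R$, where $R=1/100$ will be decreased finitely many times.

If $b/\e\to\infty$, apply Lemma \ref{llip} to $(u^+,e_n)$ and to $(u^-/b,-p_-/b)$, with $G_i=\{\mathcal Mg_i\le\tau\}$. Set $\wt u=V_1^+-bV_2^+$.

If $b=O(\e)$, set $G_1=G_2=\{\mathcal M(g_1+|\nabla u^-|)\le\tau\}$, apply the lemma to $u^+$ only, and set $\wt u=\max(V_1,-u^-)$. The function $u^-$ is $C\tau$-Lipschitz on $G_1$, and vanishes where $u>0$. So \eqref{ell} shows that $V_1\le u$ on $G_1$, and $\wt u=u$ there.

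In both cases $\Theta:=e_P(u)+\1_{G_1^c}+b^2\1_{G_2^c}$ satisfies $\int_{B_R}\Theta\le C\e^2$, by the maximal theorem. For any Lipschitz function $0\le\zeta\le1$, almost everywhere in $B_R$,
\begin{equation}\label{glue}
e_P\big(\zeta\wt u+(1-\zeta)u\big)+|\nabla(u-\wt u)|^2\le C\Theta+C|\nabla\zeta|^2|u-\wt u|^2 .
\end{equation}
This is clear where $u=\wt u$, and on $G_1^c$. At the remaining points, which lie in $G_2^c$, both functions are nonpositive and $|\nabla\wt u|\le2b$, so it is clear there too. Since $|\{u\ne\wt u\}|\to0$, the Sobolev inequality gives
\begin{equation}\label{close}
\|u-\wt u\|_{L^2(B_R)}=o(\e).
\end{equation}

\medskip\noindent{\bf Step 3. Hodograph coordinates.}
Set $H=\{y_n=0\}$, $H^\pm=\{\pm y_n>0\}$ and $B_\rho^\pm=B_\rho\cap H^\pm$. If $W(y+\xi(y)e_n)=y_n$, with $|\nabla\xi|\le1/2$, then at corresponding points
\begin{equation}\label{hodo}
\nabla W-e_n=-\frac{\nabla\xi}{1+\p_n\xi},
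\end{equation}
and the Jacobian of the change of variables is $1+\p_n\xi$. Define $\xi_1$ on $H^+$ in this way from $W=V_1$. It is $\frac13$-Lipschitz. It tends to $0$ uniformly on $B_R^+$, because $V_1^+\to y_n^+$. Write
\[
\xi_1=c_k+\e\varphi_k,
\]
where $\varphi_k$ has mean zero on $B_R^+$. By \eqref{hodo} and \eqref{glue}, $\varphi_k$ is bounded in $H^1(B_R^+)$. We now describe the negative phase by a function $\psi_k$ that is bounded in $H^1(B_R^-)$. There are four regimes.

\smallskip
(S) \emph{The negative phase is small}: $b=O(\e)$. Then $\mu=0$, and we set $\pi=\lim p_-/\e$. Extend $\xi_1$ evenly and define $\psi_k$ by $\wt u(y+\xi_1(y)e_n)=y_n^+-\e\psi_k(y)$. Thus $\psi_k\ge0$, and $\psi_k=0$ on $H^+$.

\smallskip
(A) \emph{The negative phase is absent}: $b/\e\to\infty$ and $V_2\le0$ on a fixed ball $B_R$. Then $|\{u=0\}|\ge C^{-1}$, so $\mu=0$. Set $\psi_k=0$.

\smallskip
In the other cases $b/\e\to\infty$ and $\dist(0,\{V_2>0\})\to0$. As in Lemma \ref{lflat}, $V_2^+$ converges to the positive part of an affine function with gradient $-\lim p_-/b$. Since $V_1^+V_2^+=0$, the limit is $y_n^-$, and $p_-/b\to e_n$. Define $\xi_2$ on $H^-$ from $W=-V_2$. It is $(\frac13+o(1))$-Lipschitz and tends to $0$ uniformly on $B_R^-$. Write
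\[
\xi_2=c_k+\frac\e b(\psi_k-L_k).
\]
Here $\psi_k$ has mean zero on $B_R^-$, and $L_k$ is affine, with $-(\e/b)\nabla L_k$ equal to the value of $\nabla\xi$ that gives $\nabla W=p_-/b$ in \eqref{hodo}. Subtracting the two identities \eqref{hodo}, we find that on the negative phase
\begin{equation}\label{hodo2}
\nabla\wt u-p_-=-\e\,\frac{A_k\nabla\psi_k}{1+\p_n\xi_2},
\end{equation}
where the $A_k$ are constant matrices that tend to the identity. So $\psi_k$ is bounded in $H^1$. Above a point of $H\cap B_R$, the zero set of $\wt u$ is a segment of length
\begin{equation}\label{gap}
\xi_1-\xi_2=\frac\e b\,(b\varphi_k-\psi_k+L_k)\ge0 .
\end{equation}

(D) \emph{The phases are detached}: $L_k$ is unbounded on $H\cap B_R$. By \eqref{gap}, its negative part is bounded in $L^2(H\cap B_R)$, so $L_k\to+\infty$ uniformly on $H\cap B_{R/2}$. Since $\mu\,|\{\wt u=0\}\cap B_R|\le C\e^2$, we get that $\mu=o(b\e)$. We replace $P$ with the pair that has the same directions and $\mu=0$. This moves $p_\pm$ by $o(\e)$, and does not affect the limits below.

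\smallskip
(C) \emph{The phases are in contact}: $L_k$ is bounded on $H\cap B_R$. Then $|p_--be_n|\le C\e$. We replace $p_-$ with $be_n$ and absorb $L_k$ in $\psi_k$, so that $L_k=0$. Set $m=\lim\mu/(b\e)\in[0,\infty]$.

\smallskip
The estimates of Step 2 survive these changes of $P$. Let $\varphi$ and $\psi$ be the weak limits of $\varphi_k$ and $\psi_k$, and let $\nu$ be the weak limit of the measures $\e^{-2}\Theta\,dy$.

\medskip\noindent{\bf Step 4. The limiting problem.}
For $X\subset B_R$, define
\[
\EE(\varphi,\psi;X)=\int_{X\cap H^+}|\nabla\varphi|^2+
\begin{cases}
\int_{X\cap\{\psi>0\}}|\nabla\psi+\pi|^2&\text{in (S)},\\[1mm]
0&\text{in (A)},\\[1mm]
\int_{X\cap H^-}|\nabla\psi|^2&\text{in (D)},\\[1mm]
\int_{X\cap H^-}|\nabla\psi|^2+m\int_{X\cap H}(b_\infty\varphi-\psi)&\text{in (C)}.
\end{cases}
\]
We call a pair \emph{admissible} when it satisfies the following constraints. In (S), $\psi\ge0$ and $\psi=0$ on $H$. In (A), $\psi=0$. In (D) there is no constraint. In (C), $b_\infty\varphi\ge\psi$ on $H$; if $m=\infty$ we require equality, and omit the last term of $\EE$. Our limit $(\varphi,\psi)$ is admissible; in (C) this follows from \eqref{gap} and the energy bound.

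By \eqref{hodo}, \eqref{hodo2} and a change of variables, and because $|\{u\ne\wt u\}|\to0$,
\begin{equation}\label{weak}
\e^{-1}(\nabla u-p_+)\1_{\{u>0\}}\rightharpoonup-\nabla\varphi\,\1_{H^+},\qquad
\e^{-1}(\nabla u-p_-)\1_{\{u<0\}}\rightharpoonup-\nabla\psi\,\1_{H^-}
\end{equation}
weakly in $L^2$. The second limit is for (C) and (D). In (S) we have instead that $u^-/\e\rightharpoonup\psi$ in $H^1$. In (C), since $|\{u\ne\wt u\}|\le C\e^2/b^2=o(\e/b)$, \eqref{gap} gives
\begin{equation}\label{zero}
\frac b\e\,|\{u=0\}\cap B_\rho|\to\int_{H\cap B_\rho}(b_\infty\varphi-\psi).
\end{equation}
Hence $\liminf\e^{-2}\int_{B_\rho}e_P(u)\ge\EE(\varphi,\psi;B_\rho)$, term by term. In (S) we see this by expanding the square, since the Dirichlet energy and $|\{\psi>0\}|$ are lower semicontinuous.

Now let $\rho<R$ be such that $\nu(\p B_\rho)=0$. Let $(\varphi^*,\psi^*)$ be admissible, and equal to $(\varphi,\psi)$ outside a compact subset of $B_\rho$. We claim that
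\begin{equation}\label{limsup}
\limsup\e^{-2}\int_{B_\rho}e_P(u)\le\EE(\varphi^*,\psi^*;B_\rho).
\end{equation}
Approximate $(\varphi^*,\psi^*)$ in $H^1$ by an admissible pair $(\varphi',\psi')$ such that $\varphi'$ is Lipschitz, and so is $\psi'$ in (C) and (D). Denote reflection across $H$ by a check. In (C) we approximate $\varphi^*$ and $b_\infty\varphi^*-\check\psi^*$ separately. For the index $k$ we then use $\psi'+(b-b_\infty)\check\varphi'$ in place of $\psi'$, so that $b\varphi'-\psi'$ does not depend on $k$ on $H$.

Let $\zeta$ be a radial cutoff function, with compact support in $B_\rho$ and equal to $1$ on $B_{\rho'}$. In the formulas of Step 3, replace $\varphi_k$ and $\psi_k$ with
\[
\zeta\varphi'+(1-\zeta)\varphi_k\quad\text{and}\quad\zeta\psi'+(1-\zeta)\psi_k .
\]
The new functions $\xi_i$ tend to $0$ uniformly, and are $\frac12$-Lipschitz for $k$ large. In (C) and (D), the inequality in \eqref{gap} is preserved. So these formulas define a function $v$, which equals $\wt u$ near $\p B_\rho$.

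On $B_{\rho'}$ the new $\nabla\xi_i$ tend to $0$ uniformly, so the energy of $v$ coming from $B_{\rho'}$ is $\e^2\big(\EE(\varphi',\psi';B_{\rho'})+o(1)\big)$. On $X=B_\rho\sm B_{\rho'}$ we use \eqref{hodo}, \eqref{hodo2} and \eqref{gap}, and bound the energy of $\wt u$ by \eqref{glue}. This gives
\[
\begin{aligned}
\limsup\e^{-2}\int_{B_\rho}e_P(v)\le{}&\EE(\varphi',\psi';B_{\rho'})+C\big(\nu(\overline X)+|X|+\EE(\varphi',\psi';X)\big)\\
&+C\|\nabla\zeta\|_\infty^2\,\|(\varphi',\psi')-(\varphi,\psi)\|^2_{L^2(X)} .
\end{aligned}
\]
Extend $v$ outside $B_\rho$ by $\zeta_1\wt u+(1-\zeta_1)u$, where $\zeta_1$ equals $1$ on $B_\rho$ and is supported in $B_{\rho''}$. This is a competitor for $u$. By \eqref{glue} and \eqref{close}, the new annulus adds at most $C\nu(\overline B_{\rho''}\sm B_\rho)$ to the last estimate. Apply \eqref{frozen}. Then let $\rho''\downarrow\rho$, next $(\varphi',\psi')\to(\varphi^*,\psi^*)$, and finally $\rho'\uparrow\rho$. This proves \eqref{limsup}.

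Thus $(\varphi,\psi)$ minimizes $\EE$ locally among admissible pairs. The choice $(\varphi^*,\psi^*)=(\varphi,\psi)$ shows that each term of the energy converges. In particular:
\begin{itemize}
\item the limits \eqref{weak} are strong near the origin;
\item in (A) the energy of the negative phase is $o(\e^2)$, and so is $\mu|\{u=0\}\cap B_\rho|$ in (C) when $m=\infty$;
\item in (S), $u^-/\e\to\psi$ strongly in $H^1(B_\rho)$, and if $\pi\ne0$ the sets $\{u<0\}$ converge in measure to $\{\psi>0\}$.
\end{itemize}

\medskip\noindent{\bf Step 5. The new slopes.}
In each regime we choose vectors $\hat p_\pm$ and a number $\mu'\ge0$. We let $P'$ be the pair with the directions of $\hat p_\pm$ and the parameter $\mu'$, and check that $p'_\pm=\hat p_\pm+o(\e)$. We always take $\hat p_+=e_n-\e\nabla\varphi(0)$.

\smallskip
\emph{Regime} (C). Set $h=b_\infty\varphi-\check\psi$ and $h_1=\varphi+b_\infty\check\psi$ on $B_R^+$. The Dirichlet integrand is $(|\nabla h|^2+|\nabla h_1|^2)/(1+b_\infty^2)$. So $h_1$ is harmonic, with a Neumann condition on $H$. If $m=\infty$, then $h$ is harmonic and vanishes on $H$. If $m<\infty$, then $h-\frac12(1+b_\infty^2)my_n$ minimizes the Dirichlet energy among functions that are nonnegative on $H$. Such minimizers are $C^{1,1/2}$ up to $H$ \cite{AtC}. Hence $\varphi$ and $\psi$ are $C^{1,1/2}$, and on $H$
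\[
\p_n\varphi=b_\infty\p_n\psi,\qquad 2\p_n\psi\le m,\qquad h=0\ \text{ where }2\p_n\psi<m .
\]
Take $\hat p_-=p_--\e\nabla\psi(0)$ and $\mu'=(\mu-2b\e\,\p_n\psi(0))^+$. Then $\mu'=\mu-2b\e\,\p_n\psi(0)+o(b\e)$. Since $\e=o(b)$,
\[
|\hat p_+|^2=\lambda_+^2+\mu'+o(\e),\qquad|\hat p_-|^2=\lambda_-^2+\mu'+o(b\e),
\]
and so $p_\pm'=\hat p_\pm+o(\e)$. For small $\theta$, we also have that $\mu'|\{u=0\}\cap B_\theta|=o(\e^2)$. If $m=\infty$, this is because $\mu'/\mu\to1$. If $m<\infty$, it follows from \eqref{zero}, because either $2\p_n\psi(0)=m$, or $h=0$ on $H$ near $0$. Therefore
\[
\e^{-2}\int_{B_\theta}e_{P'}(u)\to\int_{B_\theta^+}|\nabla\varphi-\nabla\varphi(0)|^2+\int_{B_\theta^-}|\nabla\psi-\nabla\psi(0)|^2\le C\theta^{n+1},
\]
which is \eqref{goal}.

\smallskip
In the other regimes $\mu=0$, and $\varphi$ is harmonic with $\p_n\varphi=0$ on $H$. So $p_+'=\hat p_++o(\e)$ for any choice of $\mu'=O(\e^2)$, and the positive phase contributes at most $C\theta^2$ to \eqref{goal}.

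\smallskip
\emph{Regime} (D). Here $\psi$ also satisfies a Neumann condition. Take $\hat p_-=p_--\e\nabla\psi(0)$ and $\mu'=0$. The computation above gives \eqref{goal}.

\smallskip
\emph{Regime} (A), \emph{and regime} (S) \emph{when $\psi=0$ near the origin}. Keep $p_-$ and take $\mu'=0$. The negative phase contributes nothing in the limit, and we get \eqref{goal} with $C\theta^2$. For $J^+$ this is the only case that occurs, because then $|\{u=0\}|\ge C^{-1}$, and so $b^2=\mu=0$.

\smallskip
\emph{Regime} (S) \emph{when $0\in\p\{\psi>0\}$}. The function $\psi$ minimizes $\int|\nabla\psi|^2+|\pi|^2\1_{\{\psi>0\}}$ in a half ball, with zero data on $H$. If $\pi=0$, it is positive and harmonic in $B_R^-$, and $\nabla\psi(0)\neq0$ by Hopf's lemma. The sets $\{u<0\}$ then converge in measure to $H^-$. If $\pi\ne0$, we use the theorem of Chang-Lara and Savin \cite[Theorem 1.1]{CS}. It says that for such a minimizer, $\p\{\psi>0\}$ is $C^{1,1/2}$ near each of its points on $H$. By Schauder theory, $\psi$ is $C^{1,1/2}$ up to this boundary. In addition, $|\nabla\psi|\ge|\pi|$ on this boundary, with equality off $H$.

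In both cases take $\hat p_-=-\e\nabla\psi(0)$ and $\mu'=\e^2(|\nabla\psi(0)|^2-|\pi|^2)$. Since $\lambda_-/\e\to|\pi|$, we have $p_-'=\hat p_-+o(\e)$. If $\mu'>0$, then $\psi>0$ on $B_\theta^-$ for small $\theta$, and so $|\{u=0\}\cap B_\theta|\to0$. Thus the zero set contributes nothing in the limit. The negative phase contributes
\[
\int_{B_\theta\cap\{\psi>0\}}|\nabla\psi-\nabla\psi(0)|^2\le C\theta^{n+1}
\]
to the limit of $\e^{-2}\int_{B_\theta}e_{P'}(u)$. This proves \eqref{goal} in the last case, and Proposition \ref{pdecay} follows.
\end{proof}

\end{document}
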